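# Left and Right Inverses in Lambda Calculus: Undecidability for Normal Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which normal forms have a left inverse, and which have a right inverse, modulo a λ-theory. Modulo β both properties can be read off the term, and so can two-sided invertibility modulo βη. We prove that no effective description of one-sided invertibility exists in the presence of η. More precisely, in a semisensible λ-theory each of the two properties is decidable on closed normal forms if and only if the theory is not extensional. Both are $\Sigma^0_1$-complete in every theory between $\boldsymbol{\lambda\eta}$ and Morris' theory $\mathcal H^+$, and $\Sigma^0_3$-complete in the greatest sensible theory $\mathcal H^*$. The lower bounds hold for simply typable βη-normal forms. The proof rests on the group of hereditary permutations. A one-sided inverse can be forced to supply elements of this group, and we give a simulation of Krivine's machine that stays sound whichever elements are supplied.

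## 1 Introduction

Church observed that λ-terms form a semigroup under the composition $M\circ N=\lambda x.M(Nx)$ [9]. Three questions about this semigroup arise at once: which terms have an inverse, which have a left inverse, and which have a right inverse? They ask for the definable isomorphisms, sections and retractions of the untyped calculus. The answers depend on the λ-theory in which terms are compared.

The first question is well understood. By the work of Dezani-Ciancaglini [11] and of Bergstra and Klop [3], the invertible terms are the finite hereditary permutations modulo $\boldsymbol{\lambda\eta}$, and the possibly infinite ones modulo $\mathcal H^*$. Bucciarelli, De Faveri, Manzonetto and Salibra [8] recently explained both results through inverse semigroups, and extended the first to all theories between $\boldsymbol{\lambda\eta}$ and $\mathcal H^+$. This completed the description of invertible terms in the ten classical theories that form Barendregt's kite.

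The other two questions were answered for β-conversion by Böhm and Dezani-Ciancaglini [4] and by Margaria and Zacchi [16]; see also [5, 10]. For βη-conversion, to our knowledge, only partial answers have been obtained. Böhm and Tronci [6, 7] related the left invertibility of a class of terms to a separability problem. Folkerts [13] proved that certain surjective terms are right invertible, and that all bijective terms are invertible.

On arbitrary terms all these properties are undecidable, like every nontrivial property invariant under β-conversion. Nevertheless, each of the complete characterisations above is a simple condition on Böhm trees, and gives an algorithm for terms in normal form. The problem is whether there is such a characterisation of left or right invertibility in an extensional theory.

We show that there is none, in any extensional semisensible theory. We also determine the exact complexity of the problem throughout the kite. For closed normal forms the picture is the following; the last column of the last three rows is new.

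| semisensible theory $\mathcal T$ | invertibility | left invertibility, right invertibility |
|---|---|---|
| not extensional | decidable | decidable |
| extensional | decidable | undecidable |
| $\boldsymbol{\lambda\eta}\subseteq\mathcal T\subseteq\mathcal H^+$ | decidable | $\Sigma^0_1$-complete |
| $\mathcal H^*$ | decidable | $\Sigma^0_3$-complete |

Thus, in $\boldsymbol{\lambda\eta}$ and in $\mathcal H^*$, one-sided invertibility is as hard for a finite normal form as it is for an arbitrary term. In the language of Green's relations, the normal forms in the $\mathcal L$-class and in the $\mathcal R$-class of the identity form two undecidable sets whose intersection is decidable.

A normal form does not compute by itself. Its redexes are created by the candidate inverse, over which we have little control. Our first observation is that a one-sided problem can impose two-sided constraints. Given a term $C$ with free variables $\vec f$, we build a term whose left inverses must substitute *invertible* terms for $\vec f$, in such a way that $C$ becomes invertible too. A redex $AB$ can then be frozen as $fAB$, and the inverse has to release it.

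The difficulty is that $f$ need not be replaced by the identity. An arbitrary hereditary permutation may reorder the arguments of any function at any stage of the computation. It may also move an argument out of reach and bring it back later. Our main technical result, Theorem 11, gives a calling convention that withstands this. Every function erases three of its arguments and emits two η-expansions before running its body. Since an invertible term erases nothing, the only interference compatible with invertibility is a permutation of the arguments within a single call. Functions of two different arities then suffice to detect the harmful permutations. One permutation is deliberately left undetected, and through it the inverse feeds an infinite stream of bits to the computation. This accounts for the higher complexity of $\mathcal H^*$.

## 2 Preliminaries

We follow [1, 2] for the λ-calculus and [18] for computability. We write $S_n$ for the symmetric group on $\{1,\dots,n\}$ and $\varphi_e$ for the $e$-th partial computable function.

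### 2.1 Lambda calculus

We write $\equiv$ for identity up to renaming of bound variables, $\mathrm{BT}(M)$ for the Böhm tree of $M$, and $\ulcorner n\urcorner$ for the $n$-th Church numeral. "Head normal form" is abbreviated to hnf. We use the combinators
$$\mathbf I=\lambda x.x,\qquad \mathbf 1=\lambda xy.xy,\qquad \mathbf K_0=\lambda xy.x,\qquad \mathbf K_1=\lambda xy.y .$$
For a term $M$ let $M^\dagger:=\lambda vw.v(Mw)$, with $v,w$ fresh. Then
$$M^\dagger L=_\beta L\circ M,\qquad M^\dagger\circ N^\dagger=_\beta (N\circ M)^\dagger,\qquad \mathbf I^\dagger=_\beta\mathbf 1. \tag{1}$$
Wadsworth's combinator $\mathbf J$ satisfies $\mathbf J=_\beta\mathbf J^\dagger$.

**Theories.** A λ-theory is a congruence on terms containing $=_\beta$. It is *extensional* if it equates $\mathbf 1$ and $\mathbf I$, and *semisensible* if it never equates a term having a hnf with a term having none. The least theory is $\boldsymbol\lambda$ and the least extensional one is $\boldsymbol{\lambda\eta}$. The theory $\mathcal B$ is equality of Böhm trees. The theory $\mathcal H^+$ equates two terms if no context gives a β-normal form to just one of them, and $\mathcal H^*$ is defined in the same way with hnfs. We need the following classical facts [1, §10.4 and Chapter 16].

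**Theorem 1.**

1. A λ-theory is semisensible iff it is contained in $\mathcal H^*$. The theory $\mathcal H^*$ is extensional, contains $\mathcal B$ and $\mathcal H^+$, and equates $\mathbf J$ with $\mathbf I$.
2. If $\mathcal H^*\vdash\lambda x_1\dots x_n.yM_1\cdots M_p=\lambda x_1\dots x_{n'}.y'N_1\cdots N_{p'}$, then $y\equiv y'$ and $n-p=n'-p'$. If moreover $n=n'$, then $\mathcal H^*\vdash M_i=N_i$ for all $i$.
3. Two β-normal forms that are equal in $\mathcal H^*$ are βη-convertible.

**Invertibility.** A term $M$ is *$\mathcal T$-left-invertible* if $\mathcal T\vdash L\circ M=\mathbf I$ for some $L$, and *$\mathcal T$-right-invertible* if $\mathcal T\vdash M\circ R=\mathbf I$ for some $R$. It is *$\mathcal T$-invertible* if one term serves as both $L$ and $R$. For extensional $\mathcal T$ the terms form a monoid modulo $\mathcal T$, so a term that is left and right invertible is invertible. Inverses of closed terms may be taken closed, by substituting $\mathbf I$ for their free variables.

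Define sets of trees $\mathscr{HP}(x)$ coinductively: a member of $\mathscr{HP}(x)$ has the form $\lambda x_1\dots x_d.xT_1\cdots T_d$, with $\pi\in S_d$ and $T_i\in\mathscr{HP}(x_{\pi i})$. A *hereditary permutation* is a term whose Böhm tree is $\lambda x.T$ with $T\in\mathscr{HP}(x)$. It is called finite if this tree is finite.

**Theorem 2** ([11, 3]). A closed term is $\boldsymbol{\lambda\eta}$-invertible iff it is a finite hereditary permutation. It is $\mathcal H^*$-invertible iff it is a hereditary permutation.

Let $\Xi$ be the least set of hnfs that contains $\lambda tx_1\dots x_n.t$ for all $n\ge0$, and contains $\lambda tx_1\dots x_n.x_jM_1\cdots M_m$ whenever it contains $\lambda tx_1\dots x_n.M_i$ for some $i$.

**Theorem 3** ([4, 16], in the form of [10, §2]). A term is $\boldsymbol\lambda$-left-invertible iff it reduces to a member of $\Xi$. It is $\boldsymbol\lambda$-right-invertible iff it has a hnf $\lambda z.zM_1\cdots M_m$.

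### 2.2 Programs

A *program* is a closed λ-term that may contain two constants, $\mathsf{yes}$ and $\mathsf{no}$. A *stream* is a sequence $\alpha=\alpha_0\alpha_1\cdots$ of bits. Programs run on Krivine's machine [15], extended with input. A *state* $(M,\xi)$ consists of a program $M$ and a finite stack $\xi$ of programs. The transitions are
$$\begin{array}{lrcl}
\text{push:}&(MN,\ \xi)&\to&(M,\ N::\xi),\\
\text{pop:}&(\lambda x.M,\ N::\xi)&\to&(M[N/x],\ \xi),\\
\text{read the bit } b\text{:}&(\lambda x.M,\ \epsilon)&\to&(M[\mathbf K_b/x],\ \epsilon).
\end{array}$$
The *run of $P$ on $\alpha$* starts from $(P,\epsilon)$ and reads the bits of $\alpha$ in order. It is either infinite or ends in a state whose program is a constant. If that constant is $\mathsf{no}$, we say that $P$ *rejects* $\alpha$.

**Lemma 4.**

1. If $P=_\beta\mathsf{yes}$, then every run of $P$ reaches $\mathsf{yes}$ without reading.
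2. $P$ rejects $\alpha$ iff $P\,\mathbf K_{\alpha_0}\cdots\mathbf K_{\alpha_{k-1}}=_\beta\mathsf{no}\,Q_1\cdots Q_r$ for some $k,r\ge 0$ and some $Q_1,\dots,Q_r$.

*Proof.* The machine performs the head reduction of $P$, and appends the next argument $\mathbf K_{\alpha_k}$ whenever the whole term is an abstraction. A term β-convertible to a constant applied to arguments head-reduces to that constant applied to arguments. No term along such a reduction is an abstraction. Both claims follow. ∎

The next two facts are classical (see [18]). Their proofs are recalled in the appendix.

**Lemma 5.**

1. Suppose that $S\subseteq\mathbb N$ contains every $e$ with $\varphi_e(e)=0$ and no $e$ with $\varphi_e(e)=1$. Then $S$ is undecidable, and if $S$ is $\Sigma^0_1$ then it is $\Sigma^0_1$-complete.
2. For every $\Sigma^0_3$ set $S$ there is a uniformly computable family of partial functions $\psi_e$ with values in $\{0,1\}$ such that $e\in S$ iff some computable stream extends $\psi_e$.

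## 3 Computing under hereditary permutations

In this section we translate each program $P$ into a normal form $C_P$ with free variables. We then determine when these variables can be replaced by invertible terms so that $C_P$ becomes invertible. Throughout the section, an unadorned $=$ between terms means equality in $\mathcal H^*$.

### 3.1 Units

**Definition 6.** A *unit* is a closed $\mathcal H^*$-invertible term. For closed terms $A$ and $B$ we write $A\approx B$ if $A=HB$ for some unit $H$. A *shuffle* of a list $(A_1,\dots,A_p)$ is a list $(H_1A_{\pi1},\dots,H_pA_{\pi p})$, where $\pi\in S_p$ and the $H_i$ are units.

The units form a group modulo $\mathcal H^*$, so $\approx$ is an equivalence relation. Applying a unit to a function shuffles the arguments of that function.

**Lemma 7.** From a unit $H$ one can compute $d\in\mathbb N$, $\pi\in S_d$ and units $H_1,\dots,H_d$ with the following property. Put $\pi i:=i$ and $H_i:=\mathbf I$ for $i>d$. Then, for all $p\ge d$ and all terms $X,A_1,\dots,A_p$,
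$$HXA_1\cdots A_p=X(H_1A_{\pi1})\cdots(H_pA_{\pi p}).$$

*Proof.* By Theorem 2, head reduction of $H$ ends in a term $\lambda xx_1\dots x_d.xQ_1\cdots Q_d$ with $\mathrm{BT}(Q_i)\in\mathscr{HP}(x_{\pi i})$. Head reduction of the $Q_i$ reveals $\pi$. Let $H_i$ be $\lambda x_{\pi i}.Q_i$ with $\mathbf I$ substituted for its free variables. These variables do not occur in its Böhm tree, which is therefore unchanged. Hence $H_i$ is a closed hereditary permutation and $H_ix_{\pi i}=Q_i$. ∎

**Lemma 8.**

1. Let $H$ be a unit and $z_0,\dots,z_p$ distinct variables, with $p\ge0$. If $Hz_0\cdots z_p=Q$, then every $z_j$ is free in $Q$.
2. If $c$ is closed and $c^\dagger$ is a unit, then $c$ is a unit.

*Proof.* (1) After applying both sides to further fresh variables, Lemma 7 gives $Q=z_0(H_1z_{\pi1})\cdots(H_pz_{\pi p})$. Suppose that $z_j$ is not free in $Q$. Then this hnf equals the hnf obtained from it by replacing $z_j$ with a fresh variable $z'$. For $j=0$ this contradicts Theorem 1(2). For $j=\pi i$ it gives $H_iz_j=H_iz'$, hence $z_j=z'$, which again contradicts Theorem 1(2).

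(2) We have $c^\dagger vw_1\cdots w_p=v(cw_1)w_2\cdots w_p$. For large $p$, Lemma 7 and Theorem 1(2) give $cw_1=H_1w_{\pi1}$ with $H_1$ a unit. By (1), $\pi1=1$. So $c=H_1$ by extensionality. ∎

### 3.2 Procedures and calls

**Definition 9.** For a term $c$ let
$$\tau(c):=\lambda vt.v(\lambda w.t(cw)),$$
with $v,t,w$ fresh. For $n\in\{5,6\}$, a *procedure of arity $n$* is a term
$$[x,y]_n\,c:=\lambda x\,y\,d_3\dots d_n.\tau(c),$$
where $d_3,\dots,d_n$ are not free in $c$. A *value of arity $n$* is a closed term $B$ such that $B\approx V$ for some closed procedure $V$ of arity $n$.

Note that $\tau(c)=_\beta c^{\dagger\dagger}$. By (1), $\tau(c)\circ\tau(c')=_\beta\tau(c\circ c')$ and $\tau(\mathbf I)=_{\beta\eta}\mathbf I$.

**Lemma 10.** Let $B$ be a value. For all large enough $p$, the term $Bx_1\cdots x_p$ equals a term in which three of the variables $x_1,\dots,x_p$ are not free.

*Proof.* By Lemma 7, $Bx_1\cdots x_p$ equals a closed procedure applied to a shuffle of $(x_1,\dots,x_p)$. The procedure discards its third, fourth and fifth arguments. ∎

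We express Lemma 10 by saying that a value *erases* three of its arguments. By substitution, this applies to any long enough list of arguments.

**Theorem 11.** Let $V\equiv[x,y]_n\,c$ be a closed procedure, $H$ a unit, and $B_1,\dots,B_m$ values, with $m\le6$. Suppose that $HVB_1\cdots B_m$ is a unit. Then $m=n$, and there is a shuffle $(E_1,\dots,E_n)$ of $(B_1,\dots,B_n)$ such that $c[E_1/x,E_2/y]$ is a unit. The permutation and the units of this shuffle can be computed from $H$.

*Proof.* Let $U:\equiv HVB_1\cdots B_m$, and let $z_0,z_1,\dots$ be fresh variables. Write $(A_1,A_2,\dots)$ for the list $(B_1,\dots,B_m,z_0,z_1,\dots)$. With $\pi$ and $H_i$ obtained from $H$ by Lemma 7, put $E_i:\equiv H_iA_{\pi i}$.

Exactly $m$ of the entries $E_i$ are closed, and these are values. The other entries have the form $H_iz_j$, and we call them *open*. Each $z_j$ occurs in exactly one entry.

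Take $\ell$ so large that the applications of Lemmas 7 and 10 below are legitimate. This is possible because the entries do not depend on $\ell$. Put
$$c':\equiv c[E_1/x,E_2/y],\qquad D:\equiv\lambda w.E_{n+2}(c'w),$$
and let $\vec Y$ be the list $(D,E_{n+3},\dots,E_{m+\ell+1})$, of length $m+\ell-n$. Then
$$Uz_0\cdots z_\ell\;=\;VE_1\cdots E_{m+\ell+1}\;=\;E_{n+1}\vec Y. \tag{2}$$
The entries $E_3,E_4,E_5$ have been discarded. By Lemma 8(1) they are closed.

*The entry $E_{n+1}$ is open.* Suppose that it is closed. Since $m\le6$, at most two of the entries $E_{n+2},E_{n+3},\dots$ are then closed. Associate $E_{n+2}$ with the member $D$ of $\vec Y$, and associate every other member of $\vec Y$ with itself. The value $E_{n+1}$ erases three members of $\vec Y$, so it erases a member whose associated entry is open. The variable of that entry occurs in no other member of $\vec Y$. Thus $Uz_0\cdots z_\ell$ equals a term in which this variable is not free, contradicting Lemma 8(1).

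*The arities agree.* We now know that $E_{n+1}\equiv H_{n+1}z_j$ for some $j$. By Lemma 7, the right-hand side of (2) equals $z_j$ applied to a shuffle of $\vec Y$. Since $U$ is a unit, the left-hand side equals $z_0$ applied to a shuffle of $(z_1,\dots,z_\ell)$. By Theorem 1(2), $m+\ell-n=\ell$, that is, $m=n$. Comparing arguments and cancelling units, we also find that every member of $\vec Y$ equals $Gz_i$ for some unit $G$ and some $i$. By Lemma 8(1), the entries $E_{n+3},\dots,E_{n+\ell+1}$ are therefore open. Fix a unit $G$ and an index $i$ with $D=Gz_i$.

*The entry $E_{n+2}$ is open.* For fresh variables $w_1,\dots,w_p$ we have
$$Gz_iw_1\cdots w_p=E_{n+2}(c'w_1)w_2\cdots w_p .$$
If $E_{n+2}$ were a value, then for large $p$ it would erase one of these arguments, and with it one of the variables $w_1,\dots,w_p$. This contradicts Lemma 8(1).

All entries after $E_n$ are thus open, and $(E_1,\dots,E_n)$ is a shuffle of $(B_1,\dots,B_n)$. In particular $c'$ is closed. The only free variable of $D$ is that of $E_{n+2}$, and by Lemma 8(1) it is $z_i$. The equation $D=Gz_i$ now reads $(c')^\dagger(H_{n+2}z_i)=Gz_i$. Hence $(c')^\dagger\circ H_{n+2}=G$, so $(c')^\dagger$ is a unit. By Lemma 8(2), $c'$ is a unit. The last assertion is part of Lemma 7. ∎

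For $m\in\{5,6\}$, a *call* is a term
$$A\langle B,B'\rangle_m:=f\,A\,B\underbrace{B'\cdots B'}_{m-1}.$$
The term $f$, which the notation hides, is the *operator* of the call. It will be either a variable or a unit. For procedures and calls with one parameter we use the abbreviations
$$[x]\,c:=[x,y]_5\,c\quad(y\text{ fresh}),\qquad A\langle B\rangle:=A\langle B,B\rangle_5 .$$

**Corollary 12.** Assume that all operators are units. Let $A\approx[x,y]_n\,c$, where the procedure is closed, and let $B,B'$ be values. Suppose that $A\langle B,B'\rangle_m$ is a unit.

1. We have $m=n$, and $c[X/x,Y/y]$ is a unit for some values $X,Y$, each of which is $\approx B$ or $\approx B'$.
2. Suppose also that $B'$ has arity $6$ and that $c\equiv x\langle Q,Q'\rangle_5$, where each of $Q,Q'$ is a procedure, a value, or the variable $y$. Then in (1) we may take $X\approx B$ and $Y\approx B'$.

*Proof.* If $F$ is the operator of the call, then $FA\approx[x,y]_n\,c$. So Theorem 11 applies to the list $(B,B',\dots,B')$, and gives (1) with $X:\equiv E_1$ and $Y:\equiv E_2$.

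For (2), let $\pi$ be the permutation of the shuffle. If $\pi1\ne1$, then $X\approx B'$ has arity $6$. But the unit $c[X/x,Y/y]$ is a call of $X$ on five values, which contradicts (1). Hence $\pi1=1$ and $\pi2\neq1$. ∎

So a call with one parameter always delivers its argument, up to $\approx$. A call with two parameters delivers them in the right order under the hypothesis of (2).

### 3.3 The translation

We use a continuation-passing translation in the style of [21], in which a term is a procedure that receives a stack. A stack is a procedure of arity $6$. It hands its top element and its remainder to a receiver. The top element travels in a box of arity $5$, which the receiver opens at once, so that Corollary 12(2) applies.

**Definition 13.** With all displayed parameters fresh, except $x$, put
$$\begin{aligned}
\mathsf{box}(A_0,A_1)&:=[k]\,k\langle A_0,A_1\rangle_5,\\
\mathsf{cell}(A,S)&:=[r,z]_6\,r\langle\mathsf{box}(A,A),S\rangle_5,\\
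\mathsf{rec}_x(A)&:=[p,q]_5\,p\big\langle[x]\,A\langle q\rangle\big\rangle .
\end{aligned}$$
Terms over $\mathsf{yes}$ and $\mathsf{no}$ are translated by
$$\begin{aligned}
[\![x]\!]&:=x,\\
[\![MN]\!]&:=[s]\,[\![M]\!]\big\langle\mathsf{cell}([\![N]\!],s)\big\rangle, &\qquad [\![\mathsf{yes}]\!]&:=[s]\,f,\\
[\![\lambda x.M]\!]&:=[s]\,s\big\langle\mathsf{rec}_x([\![M]\!]),s\big\rangle_6, & [\![\mathsf{no}]\!]&:=[s,s']_6\,f .
\end{aligned}$$
The empty stack is
$$Z:=[r,z]_6\,r\big\langle\mathsf{box}([\![\mathbf K_0]\!],[\![\mathbf K_1]\!]),z\big\rangle_5 .$$
For a program $P$ we put $C_P:=[\![P]\!]\langle gZ\rangle$, where $g$ is a fresh variable.

The term $C_P$ is built from the inside out. Each time a call is formed, a fresh variable is chosen as its operator, and likewise for each $f$ in $[\![\mathsf{yes}]\!]$ and $[\![\mathsf{no}]\!]$. When an abbreviation repeats a term already built, the copies are identical. These fresh variables, together with $g$, are the *unknowns*. They are the only free variables of $C_P$.

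We first show that no choice of units for the unknowns can hide a rejection.

**Proposition 14.** Suppose that $C_P$ becomes a unit when certain units are substituted for its unknowns. Then some computable stream is not rejected by $P$.

*Proof.* In this proof, the expressions of Definition 13 stand for any terms of the displayed forms with units in place of the unknowns.

Define inductively when a closed term *represents* a program. The term $A$ represents $M_0[\vec N/\vec x]$ if the following hold: $M_0$ is not a variable, its free variables are among $\vec x$, and $A\approx[\![M_0]\!][\vec A/\vec x]$ for some terms $A_i$ representing $N_i$. It follows that $[\![M_0]\!][\vec A/\vec x]$ represents $M_0[\vec N/\vec x]$ also when $M_0$ is a variable.

For stacks, $S$ represents $\epsilon$ if $S\approx Z$. It represents $N::\xi$ if $S\approx\mathsf{cell}(A,S')$, where $A$ represents $N$ and $S'$ represents $\xi$.

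Both notions are invariant under $\approx$. All representing terms are values, and those representing stacks have arity $6$. Call a state $(M,\xi)$ *realised* if $A\langle S\rangle$ is a unit for some $A$ representing $M$ and some $S$ representing $\xi$. By hypothesis $(P,\epsilon)$ is realised, because $GZ\approx Z$ for every unit $G$.

Let $(M,\xi)$ be realised by $A$ and $S$. Then $M\not\equiv\mathsf{no}$ by Corollary 12(1), since $[\![\mathsf{no}]\!]$ has arity $6$. We claim that, unless $M\equiv\mathsf{yes}$, some transition leads from $(M,\xi)$ to a realised state.

*Case $M\equiv M_1M_2$.* Here $A\approx[s]\,A_1\langle\mathsf{cell}(A_2,s)\rangle$, where $A_i$ represents $M_i$. By Corollary 12(1), $A_1\langle\mathsf{cell}(A_2,S_1)\rangle$ is a unit for some $S_1\approx S$. So $(M_1,M_2::\xi)$ is realised.

*Case $M\equiv\lambda x.M'$.* Here $A\approx[s]\,s\langle R,s\rangle_6$ with $R\equiv\mathsf{rec}_x(A')$, and $A'[B/x]$ represents $M'[N/x]$ whenever $B$ represents $N$. Moreover
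$$S\approx[r,z]_6\,r\langle\mathsf{box}(B_0,B_1),T\rangle_5 ,$$
where one of the following holds:

- $\xi=N::\xi'$, the term $B_0\equiv B_1$ represents $N$, and $T$ represents $\xi'$;
- $\xi=\epsilon$, each $B_b$ represents $\mathbf K_b$, and $T\equiv z$. In this case put $\xi':=\epsilon$.

We apply Corollary 12 five times, each time to the unit obtained in the previous step. The following terms are units.

1. $S_1\langle R,S_1\rangle_6$, for some $S_1\approx S$, by part (1).
2. $R_1\langle\mathsf{box}(B_0,B_1),T_1\rangle_5$, where $R_1\approx R$ and $T_1\equiv T[S_2/z]$ with $S_2\approx S$. This is part (2), since $S_1$ has arity $6$. In both situations above, $T_1$ represents $\xi'$.
3. $X\big\langle[x]\,A'\langle T_2\rangle\big\rangle$, where $X\approx\mathsf{box}(B_0,B_1)$ and $T_2\approx T_1$. This is part (2), since $T_1$ has arity $6$.
4. $W\langle B_0,B_1\rangle_5$, for some $W\approx[x]\,A'\langle T_2\rangle$, by part (1).
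5. $A'[B/x]\langle T_2\rangle$, where $B\approx B_b$ for some bit $b$, by part (1).

The last term realises the result of a pop if $\xi\neq\epsilon$, and the result of reading $b$ if $\xi=\epsilon$. This proves the claim.

The construction is effective. A realised state comes with finite data: the derivations showing that $A$ and $S$ represent $M$ and $\xi$, with an explicit unit for each use of $\approx$. By the last assertion of Theorem 11, the data of the next state and the bit $b$ can be computed from these.

We thus obtain a computable maximal sequence of transitions from $(P,\epsilon)$ that never reaches $\mathsf{no}$. The bits that it reads, followed by zeros if there are only finitely many, form a computable stream not rejected by $P$. ∎

For the converse we take the identity for every operator, and encode the input in the unit substituted for $g$.

**Proposition 15.**

1. If $P=_\beta\mathsf{yes}$, then substituting $\mathbf I$ for all unknowns makes $C_P$ βη-convertible to $\mathbf I$.
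2. If some computable stream is not rejected by $P$, then substituting suitable units for the unknowns makes $C_P$ equal to $\mathbf I$ in $\mathcal H^*$.

*Proof.* Substitute $\mathbf I$ for all unknowns except $g$. Then $[\![M[N/x]]\!]\equiv[\![M]\!]\big[[\![N]\!]/x\big]$, and
$$([x,y]_n\,c)\langle B,B'\rangle_n=_\beta\tau(c[B/x,B'/y]).$$
Hence, for every closed $S$,
$$\begin{aligned}
[\![MN]\!]\langle S\rangle&=_\beta\tau\big([\![M]\!]\langle\mathsf{cell}([\![N]\!],S)\rangle\big),\\
[\![\lambda x.M]\!]\langle\mathsf{cell}([\![N]\!],S)\rangle&=_\beta\tau^5\big([\![M[N/x]]\!]\langle S\rangle\big),\\
[\![\mathsf{yes}]\!]\langle S\rangle&=_\beta\tau(\mathbf I).
\end{aligned}\tag{3}$$

(1) By Lemma 4(1) and (3), $C_P[\mathbf I/g]=_\beta\tau^j(\mathbf I)=_{\beta\eta}\mathbf I$ for some $j$.

(2) Let $\mathsf{sw}_0:=\lambda kaa'.kaa'$ and $\mathsf{sw}_1:=\lambda kaa'.ka'a$. We add bits modulo $2$ and streams pointwise, and we write $\gamma'$ for the stream $\gamma_1\gamma_2\cdots$.

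For a computable stream $\gamma$, the fixed point theorem gives a closed term $\Gamma$ with
$$\Gamma\ulcorner n\urcorner=_\beta\lambda xrz.x\,(\tau(\mathsf{sw}_{\gamma_n})\,r)\,(\Gamma\ulcorner n+1\urcorner z).$$
Put $G_\gamma:=\Gamma\ulcorner0\urcorner$. This is a hereditary permutation, hence a unit, and
$$\mathcal B\vdash G_\gamma=\lambda xrz.x\,(\tau(\mathsf{sw}_{\gamma_0})\,r)\,(G_{\gamma'}z).$$
Since $\tau(\mathsf{sw}_a)\circ\tau(\mathsf{sw}_b)=_\beta\tau(\mathsf{sw}_{a+b})$, we get
$$\mathcal B\vdash G_\gamma\circ G_\delta=\lambda xrz.x\,(\tau(\mathsf{sw}_{\gamma_0+\delta_0})\,r)\,((G_{\delta'}\circ G_{\gamma'})z).$$
By coinduction on Böhm trees, $\mathcal B\vdash G_\gamma\circ G_\delta=G_{\gamma+\delta}$.

We now compute a read. Let
$$S:=G_\gamma Z,\quad T:=G_{\gamma'}S,\quad b:=\gamma_0,$$
$$R:=\mathsf{rec}_x([\![M]\!]),\quad X:=\mathsf{box}([\![\mathbf K_0]\!],[\![\mathbf K_1]\!]),\quad W:=[x]\,[\![M]\!]\langle T\rangle .$$
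The following equalities hold in $\mathcal B$:
$$\begin{aligned}
[\![\lambda x.M]\!]\langle S\rangle&=\tau\big(S\langle R,S\rangle_6\big)=\tau\big(Z\,(\tau(\mathsf{sw}_b)R)\,T\,S\,S\,S\,S\big)\\
&=\tau^2\big((\tau(\mathsf{sw}_b)R)\langle X,T\rangle_5\big)=\tau^2\big(R\langle X\circ\mathsf{sw}_b,T\rangle_5\big)\\
&=\tau^3\big((X\circ\mathsf{sw}_b)\langle W\rangle\big)=\tau^3\big(X\langle\mathsf{sw}_bW,W\rangle_5\big)\\
&=\tau^4\big((\mathsf{sw}_bW)\langle[\![\mathbf K_0]\!],[\![\mathbf K_1]\!]\rangle_5\big)\\
&=\tau^5\big([\![M[\mathbf K_b/x]]\!]\langle T\rangle\big).
\end{aligned}\tag{4}$$
Moreover $\mathcal B\vdash T=G_{\gamma+\gamma'}Z$. So $G_\gamma Z$ acts as an empty stack which supplies the bit $\gamma_0$ and then replaces $\gamma$ by $\gamma+\gamma'$.

By induction, the bit supplied at the $k$-th read, counting from $0$, is $\sum_{i\le k}\binom ki\gamma_i$. The coefficient of $\gamma_k$ in this sum is $1$. Given a computable stream $\alpha$ not rejected by $P$, we can therefore solve recursively for a computable $\gamma$ that supplies $\alpha$.

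Let $c_0:=C_P[G_\gamma/g]$. By (3) and (4), $c_0$ follows the run of $P$ on $\alpha$, and emits at least one $\tau$ for each transition. If the run ends in $\mathsf{yes}$, then $c_0=\tau^j(\mathbf I)=\mathbf I$. If the run is infinite, there are closed terms $c_1,c_2,\dots$ with $\mathcal B\vdash c_j=c_{j+1}^\dagger$ for all $j$. By coinduction all the $c_j$ have the Böhm tree of $\mathbf J$, and again $c_0=\mathbf I$. ∎

## 4 One-sided invertibility in λ-calculus

We write $\mathrm{Left}(\mathcal T)$ and $\mathrm{Right}(\mathcal T)$ for the sets of closed β-normal forms that are $\mathcal T$-left-invertible and $\mathcal T$-right-invertible, respectively.

### 4.1 From two-sided to one-sided inverses

The operation $(-)^\dagger$ turns questions about left inverses into questions about right inverses.

**Lemma 16.** For an extensional theory $\mathcal T$ and a closed term $N$, the following are equivalent:

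1. $N$ is $\mathcal T$-left-invertible;
2. $N^\dagger$ is $\mathcal T$-right-invertible;
3. the map $X\mapsto N^\dagger X$ is surjective on closed terms modulo $\mathcal T$.

*Proof.* We use (1) and argue in $\mathcal T$. If $L\circ N=\mathbf I$, then $N^\dagger\circ L^\dagger=\mathbf I^\dagger=\mathbf I$. A closed right inverse gives surjectivity. Finally, surjectivity gives $L$ with $N^\dagger L=\mathbf I$, that is, $L\circ N=\mathbf I$. ∎

The next lemma shows that a left inverse can be made to solve an equation.

**Lemma 17.** Let $A$ be a term with free variables among $\vec x$, and let $N:=\lambda z\vec x.zA$, with $z$ fresh.

1. If $\mathcal T$ is extensional and $\mathcal T\vdash A[\vec X/\vec x]=y$ for some terms $\vec X$ and some variable $y$, then $N$ is $\mathcal T$-left-invertible.
2. If $N$ is $\mathcal H^*$-left-invertible, then $\mathcal H^*\vdash A[\vec X/\vec x]=y$ for some terms $\vec X$ and some variable $y$.

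*Proof.* (1) Let $L:=\lambda my.m\vec X$, with $m$ fresh. For fresh $z$, the theory $\mathcal T$ proves $L(Nz)=\lambda y.z(A[\vec X/\vec x])=\lambda y.zy=z$.

(2) Let $L$ be a closed left inverse of $N$, and agree never to bind $z$. Let $\mathcal C$ be the least set of terms such that:

- $\mathcal C$ contains all variables other than $z$;
- $\mathcal C$ is closed under application and abstraction;
- $z(A[\vec X/\vec x])\in\mathcal C$ whenever all the $X_i$ are in $\mathcal C$.

By induction, $\mathcal C$ is closed under substituting its members for variables other than $z$. This uses that the free variables of $A$ are among $\vec x$. A member $\lambda\vec w.(\lambda w.Q_0)Q_1\cdots Q_r$ of $\mathcal C$ can only have been formed by application and abstraction from members $Q_0,\dots,Q_r$. Hence $\mathcal C$ is closed under head reduction.

The term $L(\lambda\vec x.zA)$ lies in $\mathcal C$ and equals $z$ in $\mathcal H^*$. By Theorem 1(2) and extensionality, it head-reduces to a hnf $\lambda y_1\dots y_p.zQ_1\cdots Q_p$ with $\mathcal H^*\vdash Q_i=y_i$. This hnf lies in $\mathcal C$, whereas $z$ does not. So $p\ge1$, and $Q_1\equiv A[\vec X/\vec x]$ for some $\vec X$. ∎

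**Definition 18.** Let $C$ be a term with free variables $f_1,\dots,f_k$. Put $n:=k+1$ and $(D_1,\dots,D_n):=(f_1,\dots,f_k,C)$. With fresh variables, define
$$\begin{aligned}
\mathsf A(C)&:=\lambda u_1v_1\dots u_nv_n.\;h\,(D_1u_1)\,(\lambda w.v_1(D_1w))\cdots(D_nu_n)\,(\lambda w.v_n(D_nw)),\\
\mathsf N(C)&:=\lambda zf_1\dots f_kh.\;z\,\mathsf A(C).
\end{aligned}$$

The two arguments of $h$ that contain $D_i$ are, up to β, the terms $D_iu_i$ and $D_i^\dagger v_i$. Recovering $u_i$ from the first requires a left inverse of $D_i$. Recovering $v_i$ from the second requires a right inverse.

**Proposition 19.**

1. Let $\mathcal T$ be extensional. If $F_1,\dots,F_k$ and $C[\vec F/\vec f]$ are closed and $\mathcal T$-invertible, then $\mathcal T\vdash\mathsf A(C)[\vec F/\vec f,H/h]=y$ for some term $H$ and variable $y$. Consequently $\mathsf N(C)$ is $\mathcal T$-left-invertible.
2. If $\mathsf N(C)$ is $\mathcal H^*$-left-invertible, then there are units $F_1,\dots,F_k$ such that $C[\vec F/\vec f]$ is a unit.

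*Proof.* Write $\bar D_i$ for $D_i[\vec F/\vec f]$.

(1) Let $L_i$ be a closed inverse of $\bar D_i$. By (1), $L_i^\dagger$ is an inverse of $\bar D_i^\dagger$. Put
$$H:=\lambda a_1b_1\dots a_nb_n.\;y\,(L_1a_1)(L_1^\dagger b_1)\cdots(L_na_n)(L_n^\dagger b_n).$$
Then $\mathcal T$ proves $\mathsf A(C)[\vec F/\vec f,H/h]=\lambda u_1v_1\dots u_nv_n.yu_1v_1\cdots u_nv_n=y$. Now apply Lemma 17(1).

(2) We argue in $\mathcal H^*$. Lemma 17(2) gives $\vec F$, $H$ and $y$ with $\mathsf A(C)[\vec F/\vec f,H/h]=y$. In this equation substitute $\lambda a_1\dots a_{2n}s.sa_1\cdots a_{2n}$ for $y$, and $\mathbf I$ for all other free variables. We obtain *closed* terms, still called $\vec F$ and $H$, such that
$$H\,(\bar D_1u_1)(\bar D_1^\dagger v_1)\cdots(\bar D_nu_n)(\bar D_n^\dagger v_n)=\lambda s.su_1v_1\cdots u_nv_n .$$
Substitute $\mathbf I$ for all but one of the variables $u_1,v_1,\dots,u_n,v_n$, and apply both sides to the corresponding projection. This shows that every $\bar D_i$ and every $\bar D_i^\dagger$ is left invertible.

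Now $\bar D_i^\dagger\equiv\lambda zw.z(\bar D_iw)$, so Lemma 17(2) gives $\bar D_iX=y'$ for some term $X$ and variable $y'$. Then $\lambda y'.X$ is a right inverse of $\bar D_i$. Hence every $\bar D_i$ is a unit. ∎

We can now assemble the reduction.

**Theorem 20.** From a program $P$ one can compute closed, simply typable βη-normal forms $N_P$ and $M_P$ with the following properties.

1. For every extensional $\mathcal T$, $N_P\in\mathrm{Left}(\mathcal T)$ iff $M_P\in\mathrm{Right}(\mathcal T)$.
2. If $P=_\beta\mathsf{yes}$, then $N_P\in\mathrm{Left}(\boldsymbol{\lambda\eta})$.
3. $N_P\in\mathrm{Left}(\mathcal H^*)$ iff some computable stream is not rejected by $P$.

*Proof.* Let $\vec f$ list the unknowns of $C_P$, including $g$. Put
$$N_P:=\mathsf N(C_P),\qquad M_P:=\lambda vz.v(\lambda\vec fh.z\,\mathsf A(C_P)).$$
Then $M_P=_\beta N_P^\dagger$, so (1) is Lemma 16. Item (2) follows from Propositions 15(1) and 19(1). In (3), the direction from left to right follows from Propositions 19(2) and 14. The converse follows from Propositions 15(2) and 19(1).

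*Normality.* The term $C_P$, and the body $c$ of every procedure $[x,y]_n\,c$ in it, is an unknown applied to zero or more arguments. Hence $N_P$ and $M_P$ contain no β-redex. Whenever the body of an abstraction in these terms is an application, its last argument is not a variable. Hence they contain no η-redex.

*Typability.* Fix an atomic type $o$. Give type $o$ to all parameters $x,y,d_3,\dots,d_n$ of procedures. Give type $o\to o$ to all calls, and to the unknowns $f$ in $[\![\mathsf{yes}]\!]$ and $[\![\mathsf{no}]\!]$. Every procedure of arity $n$ then has type
$$\sigma_n:=\underbrace{o\to\cdots\to o}_{n}\to((o\to o)\to o)\to(o\to o)\to o .$$
Give $g$ the type $\sigma_6\to o$. An operator occurs in $C_P$ only in copies of a single call, whose arguments are parameters, procedures or $gZ$. We give the operator the type that this call requires.

Each $D_i$ of Definition 18 now has an arrow type $\rho_i\to\rho_i'$. Take $u_i:\rho_i$ and $v_i:\rho_i'\to o$. The variables $h$, $z$ and $v$ occur once each, and receive the types that their arguments require. ∎

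### 4.2 Extensional theories and the theory $\boldsymbol{\lambda\eta}$

**Theorem 21.** Let $\mathcal T$ be an extensional semisensible λ-theory. Then $\mathrm{Left}(\mathcal T)$ and $\mathrm{Right}(\mathcal T)$ are undecidable, even when restricted to simply typable βη-normal forms.

*Proof.* By λ-definability there is a closed term $\Phi$ such that $\Phi\ulcorner e\urcorner=_\beta\mathbf K_b$ whenever $\varphi_e(e)=b\in\{0,1\}$. Put $P_e:=\Phi\ulcorner e\urcorner\,\mathsf{yes}\,\mathsf{no}$, and
$$S_{\mathcal T}:=\{e:N_{P_e}\in\mathrm{Left}(\mathcal T)\}=\{e:M_{P_e}\in\mathrm{Right}(\mathcal T)\}.$$
Recall that $\boldsymbol{\lambda\eta}\subseteq\mathcal T\subseteq\mathcal H^*$. If $\varphi_e(e)=0$, then $P_e=_\beta\mathsf{yes}$, so $e\in S_{\mathcal T}$ by Theorem 20(2). If $\varphi_e(e)=1$, then $P_e$ rejects every stream by Lemma 4(2), so $e\notin S_{\mathcal T}$ by Theorem 20(3). By Lemma 5(1), $S_{\mathcal T}$ is undecidable. ∎

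**Corollary 22.** For every extensional semisensible $\mathcal T$, the following problems are undecidable.

1. Given a closed normal form $M$, is $X\mapsto MX$ surjective on closed terms modulo $\mathcal T$?
2. Given a normal form $A$ and a fresh variable $y$, does some substitution for the free variables of $A$ make it equal to $y$ in $\mathcal T$?

*Proof.* (1) By Lemma 16, $M_{P_e}$ is surjective iff $e\in S_{\mathcal T}$.

(2) Take $A:=\mathsf A(C_{P_e})$. If $\varphi_e(e)=0$, the answer is positive by Propositions 15(1) and 19(1). If $\varphi_e(e)=1$, it is negative by Lemma 17(1), since $e\notin S_{\mathcal T}$. Apply Lemma 5(1). ∎

In contrast with (1), *bijectivity* of a closed normal form modulo $\boldsymbol{\lambda\eta}$ is decidable, by [13] and Theorem 2. Problem (2) is the $X$-separability problem of Böhm and Tronci [6] for a single term.

**Theorem 23.** If $\boldsymbol{\lambda\eta}\subseteq\mathcal T\subseteq\mathcal H^+$, then $\mathrm{Left}(\mathcal T)=\mathrm{Left}(\boldsymbol{\lambda\eta})$ and $\mathrm{Right}(\mathcal T)=\mathrm{Right}(\boldsymbol{\lambda\eta})$. Both sets are $\Sigma^0_1$-complete.

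*Proof.* As observed in [8, §4.3], a term equal to $\mathbf I$ in $\mathcal H^+$ has a β-normal form. By Theorem 1(3) it is βη-convertible to $\mathbf I$. This gives the two equalities. The sets are $\Sigma^0_1$ because βη-convertibility is. So the set $S_{\mathcal T}$ of Theorem 21 is $\Sigma^0_1$, and by Lemma 5(1) it is complete. It reduces to each of the two sets. ∎

### 4.3 The theory $\mathcal H^*$

**Theorem 24.** The sets $\mathrm{Left}(\mathcal H^*)$ and $\mathrm{Right}(\mathcal H^*)$ are $\Sigma^0_3$-complete.

*Proof.* Equality in $\mathcal H^*$ is $\Pi^0_2$ by its definition, so both sets are $\Sigma^0_3$.

Let $S$ be a $\Sigma^0_3$ set, and take $\psi_e$ as in Lemma 5(2). Call a finite string of bits $\sigma$ *$e$-consistent* if $\sigma_j=\psi_e(j)$ for every $j<|\sigma|$ such that $\psi_e(j)$ converges within $|\sigma|$ steps. This property is decidable in $e$ and $\sigma$. A stream extends $\psi_e$ iff all its prefixes are $e$-consistent.

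Code strings by numerals. By λ-definability and the fixed point theorem, there is a program $\Theta$ with
$$\Theta\ulcorner e\urcorner\ulcorner\sigma\urcorner=_\beta
\begin{cases}\lambda b.\,b\,(\Theta\ulcorner e\urcorner\ulcorner\sigma0\urcorner)\,(\Theta\ulcorner e\urcorner\ulcorner\sigma1\urcorner)&\text{if $\sigma$ is $e$-consistent,}\\ \mathsf{no}&\text{otherwise.}\end{cases}$$
Put $Q_e:=\Theta\ulcorner e\urcorner\ulcorner\epsilon\urcorner$. If all proper prefixes of $\sigma=\alpha_0\cdots\alpha_{k-1}$ are $e$-consistent, then
$$Q_e\,\mathbf K_{\alpha_0}\cdots\mathbf K_{\alpha_{k-1}}=_\beta\Theta\ulcorner e\urcorner\ulcorner\sigma\urcorner .$$
An abstraction is never β-convertible to $\mathsf{no}$ applied to arguments. So, by Lemma 4(2), $Q_e$ rejects $\alpha$ iff some prefix of $\alpha$ is not $e$-consistent, that is, iff $\alpha$ does not extend $\psi_e$. By Theorem 20,
$$e\in S\iff N_{Q_e}\in\mathrm{Left}(\mathcal H^*)\iff M_{Q_e}\in\mathrm{Right}(\mathcal H^*).\qquad∎$$

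In particular, some simply typable normal forms have a one-sided inverse in $\mathcal H^*$ and none in $\mathcal H^+$. This has no two-sided counterpart: by Theorem 2, all extensional semisensible theories have the same invertible closed normal forms.

### 4.4 One-sided inverses and the kite

**Theorem 25.** For a semisensible λ-theory $\mathcal T$, the following are equivalent:

1. $\mathrm{Left}(\mathcal T)$ is decidable;
2. $\mathrm{Right}(\mathcal T)$ is decidable;
3. $\mathcal T$ is not extensional.

*Proof.* By Theorem 21, each of (1) and (2) implies (3).

For the converse we use an argument from [8, §4.3]. Assume (3), and let $\mathcal T\vdash D=\mathbf I$. By Theorem 1, $D$ has a hnf $\lambda xx_1\dots x_n.xQ_1\cdots Q_n$. If $n\ge1$, then $\lambda xy.Dxy=_\beta D$, and replacing $D$ by $\mathbf I$ gives $\mathcal T\vdash\mathbf 1=\mathbf I$. Hence $n=0$ and $D=_\beta\mathbf I$.

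It follows that $\mathrm{Left}(\mathcal T)=\mathrm{Left}(\boldsymbol\lambda)$ and $\mathrm{Right}(\mathcal T)=\mathrm{Right}(\boldsymbol\lambda)$. These sets are decidable by Theorem 3. ∎

This settles the problem for every theory of the kite. Write $\mathcal H$ for the least theory equating all terms without a hnf, and let the suffixes $\boldsymbol\eta$ and $\boldsymbol\omega$ denote closure under η and under the ω-rule. Recall that $\mathcal B\boldsymbol\omega=\mathcal H^+$ [14]. Left and right invertibility of closed normal forms are:

- decidable in $\boldsymbol\lambda$, $\mathcal H$ and $\mathcal B$;
- $\Sigma^0_1$-complete in $\boldsymbol{\lambda\eta}$, $\boldsymbol{\lambda\omega}$, $\mathcal H\boldsymbol\eta$, $\mathcal H\boldsymbol\omega$, $\mathcal B\boldsymbol\eta$ and $\mathcal B\boldsymbol\omega$;
- $\Sigma^0_3$-complete in $\mathcal H^*$.

## 5 Related and further work

The closest earlier work is that of Böhm and Tronci [6, 7], who connected βη-left-invertibility with $X$-separability and treated both for restricted classes of terms. Lemma 17 is a connection of the same kind. Böhm and Piperno [5] proved that $X$-separability, surjectivity and one-sided invertibility are decidable for normal forms of a calculus without η. Theorem 21 and Corollary 22 show that none of these results extends to the full extensional calculus.

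General equations between combinators are known to be very expressive [19]. In that setting an equation can fix the value of an unknown. Our constraints say only that an unknown is invertible, which is why Theorem 11 is needed. The use of $\tau$ to record each step of a computation in the Böhm tree resembles the clocks of Endrullis, Hendriks and Klop [12]. Here a tick is itself an η-expansion, so that a correct run produces an invertible term.

Our hard instances are simply typable, but their inverses range over all untyped terms. The results therefore say nothing about retractions between simple types, where both terms must be typed; see [17, 20] for that problem.

We leave two questions open. First, the proof uses semisensibility through Theorem 2, and we do not know whether one-sided invertibility of normal forms is decidable in some consistent extensional theory that is not semisensible. Second, Corollary 22 concerns surjectivity, and it is natural to ask whether injectivity of normal forms modulo $\boldsymbol{\lambda\eta}$ is decidable.

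## A Proofs

**Proof of Lemma 5(1).** A decidable set is $\Sigma^0_1$ and not $\Sigma^0_1$-complete, so it suffices to prove the second assertion. Let $S$ be $\Sigma^0_1$, and let $W$ be any $\Sigma^0_1$ set.

By the recursion theorem with parameters, there is a total computable $h$ such that $\varphi_{h(n)}$ behaves as follows on every input. It enumerates $W$ and $S$ in alternating steps. It returns $0$ if it first sees $n\in W$, and $1$ if it first sees $h(n)\in S$.

The second outcome never occurs, since $\varphi_{h(n)}(h(n))=1$ implies $h(n)\notin S$. Therefore $h(n)\in S$ implies $n\in W$. Conversely, if $n\in W$ then $\varphi_{h(n)}(h(n))=0$, so $h(n)\in S$. Thus $h$ reduces $W$ to $S$. ∎

**Proof of Lemma 5(2).** Since $S$ is $\Sigma^0_3$, there are uniformly enumerable sets $W_{e,n}$ such that $e\in S$ iff $W_{e,n}$ is infinite for some $n$. Fix $e$, and let $\kappa(i,s)$ be the total number of elements enumerated into $W_{e,0},\dots,W_{e,i}$ within $s$ steps. Identify $\mathbb N$ computably with the set of pairs $(i,t)$, and call $\{(i,t):t\in\mathbb N\}$ the $i$-th column.

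To compute $\psi_e(i,t)$, search for the least $s$ such that one of the following holds:

- $\kappa(i,s)>t$; in this case return $0$;
- $\kappa(i,s)=t$ and $\varphi_i(i,t)$ converges within $s$ steps; in this case return the least bit different from $\varphi_i(i,t)$.

If $\kappa(i,s)$ is unbounded in $s$, then $\psi_e$ is total on the $i$-th column. Suppose instead that $\kappa(i,s)$ has a finite limit $t_i$. Then $\psi_e(i,t)$ is undefined for $t>t_i$. Moreover, if $\varphi_i$ is total, then $\psi_e(i,t_i)$ is defined and differs from $\varphi_i(i,t_i)$.

If $e\notin S$, every column is of the second kind, so no total $\varphi_i$ extends $\psi_e$. If $e\in S$, all but finitely many columns are of the first kind, and $\psi_e$ has finite domain on the others. The domain of $\psi_e$ is then decidable, and extending $\psi_e$ by zeros gives a computable stream. ∎
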